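\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{paralist}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\e}{\varepsilon}
\newcommand{\pd}{\partial}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\SK}{\mathrm{SK}(\Omega)}
\newcommand{\Lie}{\mathrm{L}}
\newcommand{\LE}{\widehat{\Lie}}
\newcommand{\Lsk}{\Lie^{\mathrm{SK}}}
\newcommand{\vp}{{\vec\varphi}}
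\newcommand{\vs}{{\vec\psi}}
\newcommand{\vt}{{\vec\theta}}
\newcommand{\vn}{{\vec\nu}}
\newcommand{\vk}{{\vec\kappa}}
\newcommand{\vm}{{\vec\mu}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abso}[1]{\lvert#1\rvert}
\newcommand{\coleq}{\mathrel{\mathop:}=}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Simplified Colombeau algebras\\ as quotients of full ones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Evaluation on a test object maps a full Colombeau algebra into a simplified one. We characterize the test objects for which the classes of point-independent representatives are mapped onto the simplified algebra of sequences. For nets, surjectivity is impossible. With the usual mollifiers the range consists of the nets having moderate derivatives in the parameter, and it is a retract of the full algebra. We determine all test objects with this range.
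\end{abstract}

\section{Introduction}

This article determines how much of the simplified Colombeau algebra can be obtained from the full, diffeomorphism invariant one by fixing a regularization. The main result is Theorem \ref{main}.

Colombeau algebras are differential algebras which contain the distributions and preserve the product of smooth functions; see \cite{ColNew,MOBook,GKOS}. In the \emph{simplified} (or special) algebra, a generalized function is represented by a net or a sequence of smooth functions. In a \emph{full} algebra it is represented by a function of the regularization. Nigsch \cite{N} introduced the basic space $\cE(\Omega)$ of all smooth maps from smoothing kernels to $C^\infty(\Omega)$. Its point-local elements form the basic space of the diffeomorphism invariant algebra $\cG^d$ of \cite{found}, and its point-independent elements that of Colombeau's original algebra $\cG^o$.

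The realization theorem of \cite[Section 9]{N} says that testing $\cE(\Omega)$ with one particular sequence of kernels yields the simplified algebra of sequences. The preimages constructed there are not local, and their growth is controlled only along that sequence. Thus they need not define elements of a full algebra. The case of nets, which is the one commonly used, is not treated.

Grosser and Nigsch \cite{GN} later added the parameter $\e$ to the variables of the basic space. Their algebra contains the simplified algebra and projects onto it by construction. A canonical map from an algebra without asymptotics into the simplified algebra is given in \cite{Nasym}. It is also a classical idea to regard a simplified algebra as part of a full one by reading off $\e$ from the test function (cf.~\cite[p.~111]{MOBook} and the introduction of \cite{BK}). To our knowledge, the range of the evaluation map on the full algebras built on $\cE(\Omega)$ has not been determined.

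We write $\cG^o \subseteq \cG^d \subseteq \cG$ for these algebras, formed with \emph{all} test objects, and $\pi_\vt$ for evaluation on a test object $\vt$. The following will be shown.
\begin{enumerate}[($i$)]
\item $\cG^o = \cG^d$ (Section \ref{sec_pi}).
\item $\pi_\vt$ maps $\cG^o$ onto the simplified algebra of sequences if and only if the members of $\vt$ are polynomially separated (Theorem \ref{main}). There are enough such $\vt$ to make $\cG$ a subdirect product of copies of that algebra (Theorem \ref{subdirect}).
\item The simplified algebra of arbitrary nets cannot be obtained from $\cE(\Omega)$ by any tests (Section \ref{sec_obstr}). A single continuous net of kernels yields the algebra of continuous nets of \cite{BK} if and only if it is eventually injective (Theorem \ref{single}).
\item For the usual mollifiers, the range of $\pi_\vt$ is the algebra $\cG^t$ of nets with moderate $\e$-derivatives, and $\pi_\vt$ splits as a homomorphism of differential algebras. We characterize all $\vt$ with $\pi_\vt(\cG^o) = \cG^t$ (Theorem \ref{main}).
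\end{enumerate}

In particular, the simplified algebra of \cite{N} is realized, with its embedding and its derivatives, by representatives which are point-independent and pass the moderateness test for every test object.

\section{Notation}

Throughout, $\Omega \subseteq \bR^n$ is open and nonempty and $K$ is a compact subset of $\Omega$. We fix compact sets $K_j \subseteq K_{j+1}^\circ$ ($j \in \bN$) exhausting $\Omega$, and a smooth $\chi \colon \bR \to [0,1]$ with $\chi = 1$ on $(-\infty,1]$ and $\chi = 0$ on $[2,\infty)$. The norm and inner product of $L^2$ are $\norm{\cdot}$ and $(\cdot\,|\,\cdot)$. The letter $p$ denotes a continuous seminorm of $C^\infty(\Omega)$.

Let $I \coleq (0,1]$ and $\Sigma \coleq \{1/k : k \in \bN\}$, and let $\Lambda$ stand for either set, so that sequences are nets indexed by $\Sigma$. A net of numbers is \emph{moderate} if it is $O(\e^{-N})$ for some $N$, and \emph{negligible} if it is $O(\e^m)$ for all $m$, as $\e \to 0$. A net in a locally convex space is moderate or negligible if each of its continuous seminorms is. The simplified algebra $\cG^s_\Lambda(\Omega)$ is the quotient of the moderate by the negligible nets in $C^\infty(\Omega)^\Lambda$. A moderate net $(u_\e)_\e$ is negligible as soon as $\sup_K \abso{u_\e}$ is negligible for all $K$ \cite[Theorem 1.2.3]{GKOS}; we use this without further mention. The subalgebra $\cG^{co}(\Omega) \subseteq \cG^s_I(\Omega)$ consists of the classes of continuous nets, or equivalently of smooth nets \cite{BK}.

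Smoothness on locally convex spaces is meant in the sense of \cite{KM}. As in \cite{N} we set
\[ \SK \coleq C^\infty(\Omega, \cD(\Omega)), \qquad \cE(\Omega) \coleq C^\infty(\SK, C^\infty(\Omega)). \]
A kernel $\vp \in \SK$ defines the smoothing operator $\Phi u \coleq [x \mapsto \langle u, \vp(x) \rangle]$, and $\iota \colon \cD'(\Omega) \to \cE(\Omega)$ is given by $(\iota u)(\vp) \coleq \Phi u$. We use the seminorms
\[ \abso{\vp}_{K,j} \coleq \sup \{ \abso{\pd_x^\alpha \pd_y^\beta \vp(x)(y)} : x \in K,\ y \in \Omega,\ \abso\alpha + \abso\beta \le j \}. \]
Each bounded subset of $\SK$ lies in a Fr\'echet subspace, defined by conditions $\vp(K_j) \subseteq \cD_{L_j}$ with $L_j \subseteq \Omega$ compact. Smooth maps on Fr\'echet spaces are continuous \cite[4.11]{KM}. Hence every $R \in \cE(\Omega)$ is sequentially continuous.

The \emph{point-local} elements of $\cE(\Omega)$ are those of the form $R(\vp)(x) = R(\vp(x),x)$ for a smooth function on $\cD(\Omega) \times \Omega$, denoted by the same letter. They are \emph{point-independent} if this function does not depend on its second argument \cite[Section 5]{N}. We write $\ud_1$ and $\pd_2$ for the derivatives in the two arguments.

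For a vector field $X$, $\Lie_X$ is the directional derivative of functions. The Lie derivative on $\cE(\Omega)$ is
\[ (\LE_X R)(\vp) \coleq \Lie_X(R(\vp)) - \ud R(\vp)(\Lsk_X \vp), \]
where $(\Lsk_X\vp)(x) \coleq (\Lie_X\vp)(x) + \Div(\vp(x) X)$. For point-local $R$ this becomes \cite[Section 8]{N}
\begin{equation}\label{lieploc}
(\LE_X R)(\varphi,x) = X(x) \cdot \pd_2 R(\varphi,x) - \ud_1 R(\varphi,x)(\Div(\varphi X)).
\end{equation}

Finally, for a smooth curve $g$ in $C^\infty(\Omega)$ and $h>0$, Taylor's formula gives
\begin{equation}\label{taylor}
p(g'(0)) \le h^{-1} p(g(h) - g(0)) + h \sup_{0 \le t \le h} p(g''(t)).
\end{equation}

\section{Testing}

From now on $\vp, \vs, \dotsc$ also denote nets $(\vp_\e)_{\e \in I}$ of kernels. No regularity in $\e$ is assumed unless it is stated.

\begin{definition}
A net $\vp$ is \emph{localizing} if for all $K$ and $r>0$ we have $\supp \vp_\e(x) \subseteq B_r(x)$ for $x \in K$ and small $\e$. A localizing net is \emph{admissible} if all $\abso{\vp_\e}_{K,j}$ are moderate, and \emph{null} if they are all negligible. An admissible net is a \emph{test object} if
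\begin{enumerate}[($i$)]
\item $\Phi_\e \to \id$ in $\cL_b(\cD'(\Omega), \cD'(\Omega))$, and
\item $\Phi_\e - \id$ is negligible in $\cL_b(C^\infty(\Omega), C^\infty(\Omega))$.
\end{enumerate}
It is a \emph{$0$-test object} if this holds with $0$ in place of $\id$. The sets of test objects and $0$-test objects are denoted by $S$ and $S^0$.
\end{definition}

A localizing net is admissible exactly if it is moderate in $\cL_b(\cD'(\Omega), C^\infty(\Omega))$, because bounded sets of distributions are equicontinuous and the sets $\{\pd^\beta \delta_y : y \in K\}$ are bounded. So these are the test objects of \cite{GN} and \cite[Section 5.2]{Nasym}. The set $S$ is an affine space over $S^0$. The space $S^0$ contains the null nets and is stable under multiplication by bounded nets of numbers.

\begin{definition}
$R \in \cE(\Omega)$ is \emph{moderate} (\emph{negligible}) if the net $\ud^j R(\vp_\e)(\vs^1_\e, \dotsc, \vs^j_\e)$ is moderate (negligible) for all $j \ge 0$, $\vp \in S$ and $\vs^i \in S^0$. The quotient algebra is $\cG(\Omega)$. Its subalgebras $\cG^d(\Omega)$ and $\cG^o(\Omega)$ consist of the classes with a point-local and a point-independent representative, respectively. For $\vt \in S$ we define the homomorphism
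\[ \pi^\Lambda_\vt \colon \cG(\Omega) \to \cG^s_\Lambda(\Omega), \qquad [R] \mapsto [(R(\vt_\e))_{\e \in \Lambda}]. \]
\end{definition}

These algebras are diffeomorphism invariant and $\LE_X$ acts on them (cf.~\cite{Next,GN}).

\begin{remark}
The exponent in the moderateness test may depend on the test objects. Some formulations in the literature put the quantifier $\exists N$ first. With the class $S$ this would exclude $\iota\delta_y$, because $(\vp_{\e^a})_\e \in S$ for all $\vp \in S$ and $a>0$. Note also that, as in \cite{GN}, the names $\cG^o$ and $\cG^d$ refer to the classical basic spaces with the above tests, and not with the graded tests of \cite{ColNew,found}.
\end{remark}

\begin{example}\label{conv}
Choose a smooth function $d$ on $\Omega$ with $0 < d(x) < \operatorname{dist}(x,\pd\Omega)$. For $g \in \cS(\bR^n)$ let
\[ \vk^g_\e(x)(y) \coleq \chi\Bigl(\frac{4\e}{d(x)^2}\Bigr)\, \chi\Bigl(\frac{\abso{x-y}^2}{\e}\Bigr)\, \e^{-n} g\Bigl(\frac{x-y}{\e}\Bigr) \]
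(cf.~\cite[Section 6]{Next} for such cutoffs). For $x \in K$ the cutoffs change this function and its derivatives in $(\e,x)$ only by terms which are negligible in $\cS(\bR^n_y)$, uniformly in $x$.

We fix $\rho \in \cS(\bR^n)$ with integral $1$ and vanishing higher moments. By the usual properties of convolution with $\e^{-n}\rho(\cdot/\e)$ \cite[Section 1.2]{GKOS}, $\vk \coleq \vk^\rho$ is a test object, and $\pi^\Lambda_\vk \circ \iota$ is the standard embedding $\iota^s$ defined by $\rho$. If all moments of $g$ vanish, including the integral, then $\vk^g = \vk^{\rho+g} - \vk^\rho \in S^0$.
\end{example}

Part (iii) of the next lemma is a familiar principle, cf.~\cite{found}. We include its proof for the present tests.

\begin{lemma}\label{basic}
Let $R \in \cE(\Omega)$ be moderate.
\begin{enumerate}[($i$)]
\item $\ud^j R(\vp_\e)(\vs^1_\e, \dotsc, \vs^j_\e)$ is moderate for $\vp \in S$ and all admissible $\vs^i$.
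\item If $\vp \in S$ and $\vn$ is null, then $\sup_{0 \le t \le 1} p(\ud R(\vp_\e + t\vn_\e)(\vn_\e))$ is negligible. In particular, $R(\vp_\e + \vn_\e) - R(\vp_\e)$ is negligible.
\item If $R(\vp_\e)$ is negligible for all $\vp \in S$, then $R$ is negligible.
\end{enumerate}
\end{lemma}
\begin{proof}
(i): Let $j \ge 1$ and let $a_\e$ be a seminorm of the net in question. If $c_\e \ge 0$ is negligible, the nets $c_\e \vs^i_\e$ are null, so $c_\e^j a_\e$ is moderate. Suppose that $a_{\e_l} \ge \e_l^{-l}$ for a sequence $\e_l \downarrow 0$. Set $c_\e \coleq a_\e^{-1/(2j)}$ on this sequence and $c_\e \coleq 0$ elsewhere. This net is negligible, but $c_\e^j a_\e$ is not moderate, a contradiction.

(ii): Choose $\e_j \downarrow 0$ such that $\abso{\vn_\e}_{K_j,j} \le \e^j$ for $\e \le \e_j$. Set $c_\e \coleq \e^j$ on $(\e_{j+1},\e_j]$ and $c_\e \coleq 1$ for $\e > \e_1$. Then $c_\e$ is negligible and $\vn_\e / c_\e$ is admissible. The supremum is attained at some $t_\e$, and $(\vp_\e + t_\e\vn_\e)_\e \in S$. By (i) the supremum is $c_\e$ times a moderate net.

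(iii): Assume that the $j$-th differential passes the negligibility test. For $\vp \in S$ and $\vs, \vs^i \in S^0$ let $g(t) \coleq \ud^j R(\vp_\e + t\vs_\e)(\vs^1_\e, \dotsc, \vs^j_\e)$. Then $g(0)$ and $g(\e^q)$ are negligible for each $q$. Choosing a maximizing $t_\e$ shows that $\sup_{[0,1]} p(g'') = O(\e^{-N})$ for some $N$. By \eqref{taylor}, $p(g'(0)) = O(\e^{q-N})$ for all $q$. The claim follows by induction.
\end{proof}

The size of a test object determines its parameter up to a power.

\begin{lemma}\label{size}
For $\vp \in S$ and any $K$ there are $c,N>0$ such that $\e^{-c} \le \norm{\vp_\e(x)} \le \e^{-N}$ for $x \in K$ and small $\e$.
\end{lemma}
\begin{proof}
By admissibility there is $\e_0$ such that, for $\e \le \e_0$ and $x \in K$, the upper bound holds and the supports lie in a fixed compact set. The corresponding functionals $\e^{-1}(\vp_\e(x) - \delta_x)$ are pointwise bounded on $C^\infty(\Omega)$. By the Banach--Steinhaus theorem there are $C$, $l$ and a compact set $L$ with
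\[ \abso{\langle f, \vp_\e(x) \rangle - f(x)} \le C \e \norm{f}_{C^l(L)} \qquad (x \in K,\ \e \le \e_0). \]
Take $f \coleq g((\cdot - x)/r)$ with $g \in \cD(\bR^n)$, $g(0)=1$ and $r \coleq \e^{1/(l+1)}$. The right hand side tends to $0$ uniformly in $x$. Hence $1/2 \le r^{n/2} \norm{g} \norm{\vp_\e(x)}$ for small $\e$.
\end{proof}

Consequently, given $\vp,\vt \in S$ and $K$, there is $C \ge 1$ such that for $x \in K$ and small $\e,\eta$,
\begin{equation}\label{compare}
\norm{\vp_\e(x) - \vt_\eta(x)} \le 2 \quad\Longrightarrow\quad \e^C \le \eta \le \e^{1/C}.
\end{equation}

\section{Point-independence}\label{sec_pi}

The point-independent elements form a proper subalgebra of the point-local ones. This distinction disappears in the quotient, because $x$ can be recovered from the first moments of $\vp_\e(x)$.

\begin{theorem}\label{collapse}
$\cG^o(\Omega) = \cG^d(\Omega)$.
\end{theorem}
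\begin{proof}
Let $R$ be moderate and point-local, and let $\vp \in S$. We first claim that for admissible $\vs^i$ and negligible $c_\e \ge 0$,
\begin{equation}\label{shift}
\sup_{x \in K,\ \abso{v} \le c_\e} \bigl\lvert \ud_1^j \pd_2^\alpha R(\vp_\e(x), x+v)(\vs^1_\e(x), \dotsc, \vs^j_\e(x)) \bigr\rvert \quad\text{is moderate.}
\end{equation}
Let $W_{j,\alpha}(\vs^1,\dotsc,\vs^j)$ be the net of functions of $x$ inside the absolute value for $v=0$. For $\alpha = 0$ it is moderate in $C^\infty(\Omega)$ by Lemma \ref{basic} (i). The $x$-derivatives of admissible nets are admissible, and
\begin{align*}
W_{j,\alpha+e_i}(\vs^1,\dotsc,\vs^j) = {}& \pd_i W_{j,\alpha}(\vs^1,\dotsc,\vs^j) - W_{j+1,\alpha}(\pd_{x_i}\vp, \vs^1,\dotsc,\vs^j) \\
&- \sum_l W_{j,\alpha}(\vs^1, \dotsc, \pd_{x_i}\vs^l, \dotsc, \vs^j).
\end{align*}
By induction all $W_{j,\alpha}$ are moderate.

For small $\e$ let the supremum in \eqref{shift} be attained at $v = v_\e$. Take $\zeta \in \cD(\Omega)$ real and equal to $1$ near $K$, and compose $\vp_\e$ and the $\vs^i_\e$ with $x \mapsto x - \zeta(x)v_\e$. By the mean value theorem this changes them by null nets, so we obtain a test object and admissible nets again. The net $W_{j,\alpha}$ formed with these, evaluated at $x+v_\e$, is the expression in \eqref{shift}. This proves the claim.

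Now let $h \colon \Omega \to [0,\infty)$ be smooth and proper, and set
\[ R_1(\varphi,x) \coleq \chi\Bigl(\frac{h(x)}{1+\norm\varphi^2}\Bigr) R(\varphi,x). \]
While $\norm\varphi$ stays bounded, $R_1$ vanishes for $x$ outside a compact subset of $\Omega$. So it extends by zero to a smooth function on $\cD(\Omega) \times \bR^n$. Define
\[ b(\varphi) \coleq \re \int y\, \varphi(y)\,\ud y \in \bR^n, \qquad R^\flat(\varphi) \coleq R_1(\varphi, b(\varphi)). \]
For $\vp \in S$ the net $c_\e \coleq \sup_{x \in K} \abso{b(\vp_\e(x)) - x}$ is negligible, since the coordinates are smooth functions. By Lemma \ref{size}, $R_1 = R$ near $(\vp_\e(x), b(\vp_\e(x)))$ for $x \in K$ and small $\e$.

By the chain rule, each $x$-derivative of $\ud^j R^\flat(\vp_\e)(\vs^1_\e,\dotsc,\vs^j_\e)$ on $K$ is a finite sum of expressions as in \eqref{shift}, multiplied by components of $b(\pd_x^\gamma\vp_\e(x))$ and $b(\pd_x^\gamma \vs^i_\e(x))$. Hence $R^\flat$ is moderate. Moreover, \eqref{shift} with $j=0$ and $\abso\alpha = 1$ shows that $\sup_K \abso{R^\flat(\vp_\e) - R(\vp_\e)}$ is at most $c_\e$ times a moderate net. By Lemma \ref{basic} (iii), $[R] = [R^\flat]$.
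\end{proof}

\section{Tame nets}

\begin{definition}
A net $(u_\e)_{\e \in I}$ in $C^\infty(\Omega)$ is \emph{tame} if it is smooth in $\e$ and all nets $(\pd_\e^j u_\e)_\e$, $j \ge 0$, are moderate. The classes of tame nets form a differential subalgebra $\cG^t(\Omega)$ of $\cG^{co}(\Omega)$. A test object $\vt$ is \emph{tame} if it is a smooth curve in $\SK$ and all nets $(\pd_\e^j \vt_\e)_\e$ are admissible.
\end{definition}

For example, $\vk$ is tame. If a tame net $u$ is negligible, so is $\pd_\e u$; this follows from \eqref{taylor} with $g(t) = u_{\e-t}$ and $h = \e^q$.

\begin{proposition}\label{tame}
For $\vt \in S$ the following are equivalent:
\begin{enumerate}[($i$)]
\item $\vt$ differs from a tame test object by a null net;
\item $\pi^I_\vt(\cG(\Omega)) \subseteq \cG^t(\Omega)$;
\item $\pi^I_\vt(\cG^o(\Omega)) \subseteq \cG^t(\Omega)$.
\end{enumerate}
If $\vt$ itself is tame, then $(R(\vt_\e))_\e$ is tame for each moderate $R$.
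\end{proposition}
\begin{proof}
The last statement follows from the chain rule and Lemma \ref{basic} (i). Together with Lemma \ref{basic} (ii) it gives (i) $\Rightarrow$ (ii), and (ii) $\Rightarrow$ (iii) is trivial.

Assume (iii) and write $\Delta_h u_\e \coleq u_{\e+h} - u_\e$. We claim that for all $K,j,l$ there is $N$ such that for every $q \ge 2$,
\begin{equation}\label{diffs}
\abso{\Delta_h^j \vt_\e}_{K,l} \le \e^{-N} h^j \qquad (\e^q \le h \le \e^2,\ \e \text{ small}).
\end{equation}
Here $N$ is independent of $q$, while the threshold for $\e$ is not. The analogous estimate for $p(\Delta_h^j u_\e)$ holds whenever $u$ is the sum of a tame and a negligible net.

Suppose that the claim fails. Then it fails for one of the derivatives $\pd_x^\alpha\pd_y^\beta$ in the seminorm. Thus for each $N$ there is $q_N$ such that this derivative violates the estimate for arbitrarily small $\e$. Let $(N_i)_i$ take each value in $\bN$ infinitely often. We find $\e_i \to 0$, decreasing as fast as we wish, and $h_i \in [\e_i^{q_{N_i}}, \e_i^2]$, $x_i \in K$, $y_i \in \Omega$ with
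\[ \abso{\Delta_{h_i}^j \pd_x^\alpha \pd_y^\beta \vt_{\e_i}(x_i)(y_i)} > \e_i^{-N_i} h_i^j. \]
Set
\begin{equation}\label{T0}
T_0(\varphi) \coleq (2 + \norm\varphi^2)^{-1}.
\end{equation}
By Lemma \ref{size} there is $C \ge 1$ with $\e^C \le T_0(\vt_\eta(x)) \le \e^{1/C}$ for $x$ in a neighborhood of $K$, $\e \le \eta \le 2\e$ and small $\e$. We arrange that the intervals $[\e_i^C/2, 2\e_i^{1/C}]$ are pairwise disjoint. The function $\omega_i(t) \coleq \chi(t\e_i^{-1/C})(1 - \chi(2t\e_i^{-C}))$ is supported in the $i$-th interval and equals $1$ on $[\e_i^C, \e_i^{1/C}]$. It satisfies $\abso{\omega_i^{(m)}(t)} \le C_m t^{-m}$ uniformly in $i$. Hence the locally finite sum
\[ R(\varphi) \coleq \sum_i \omega_i(T_0(\varphi))\, \pd^\beta\varphi(y_i) \]
is moderate and point-independent. For large $i$, $\e_i \le \eta \le 2\e_i$ and $x$ near $K$ we have $R(\vt_\eta)(x) = \pd_y^\beta\vt_\eta(x)(y_i)$. So $(R(\vt_\e))_\e$ violates the analogue of \eqref{diffs} for every $N$. This contradicts (iii) and proves the claim.

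We now smooth $\vt$ by Schoenberg's spline approximation \cite{Sch}. Let $B_0 \ge 0$ be smooth with support in $[0,2]$ and integer translates summing to $1$, and let $B_{q+1} \coleq B_q * 1_{[0,1]}$. Then $B_q \ge 0$ is supported in $[0,q+2]$, its integer translates sum to $1$, and $B_{q+1}' = B_q - B_q(\cdot - 1)$. For $q \ge 3$, large $a \in \bN$, $h \coleq 2^{-aq}$ and $2^{-a-1} \le \e \le 2^{-a+1}$ set
\[ \vm^a_\e \coleq \sum_i B_q(\e/h - i)\, \vt_{ih}. \]
Summation by parts gives, for $j \le q$,
\[ \pd_\e^j \vm^a_\e = h^{-j} \sum_i B_{q-j}(\e/h - i)\, \Delta_h^j \vt_{(i-j)h}. \]
Only parameters in $[\e - (q+2)h, \e]$ occur in these sums.

Fix the exponents $N = N(K_m,j,l)$ in \eqref{diffs}. For fixed $q$ and large $a$, that estimate holds for all $m,j,l \le q$, all parameters in $[2^{-a-2}, 2^{-a+1}]$ and all step sizes in $[h,(q+3)h]$. We may therefore let $q = q(a)$ tend to infinity so slowly that this is true for all $a \ge a_0$. For fixed $m,j,l$ we then have $\abso{\pd_\e^j \vm^a_\e}_{K_m,l} = O(\e^{-N})$ as $a \to \infty$. Comparing both $\vt_{ih}$ and $\vt_\e$ with $\vt_{\e+h}$ we also obtain
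\[ \abso{\vm^a_\e - \vt_\e}_{K_m,l} = O\bigl(\e^{-N(K_m,1,l)} (q+3) 2^{-aq}\bigr), \]
which is negligible. Finally, set
\[ \vm_\e \coleq \sum_{a \ge a_0} \bigl(\chi(2^a\e) - \chi(2^{a+1}\e)\bigr)\, \vm^a_\e. \]
This is a smooth curve in $\SK$. Each $\pd_\e^j\vm_\e$ is a finite linear combination of kernels $\vt_\eta$ with $\eta \le \e$, so these nets are localizing. By the above estimates they are admissible and $\vm - \vt$ is null. Thus $\vm$ is a tame test object.
\end{proof}

\section{Scales}

In order to lift a net to the full algebra we substitute a function of the kernel for $\e$. This function has to be controlled on all test objects and has to return $\e$ on a prescribed one.

\begin{definition}
A \emph{scale} is a moderate point-local $T$ with values in $(0,1)$ such that for all $\vp \in S$ and $K$ there is $C \ge 1$ with
\[ \e^C \le T(\vp_\e(x),x) \le \e^{1/C} \qquad (x \in K,\ \e \text{ small}). \]
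It is \emph{adapted} to $\vt \in S$ on $\Lambda$ if $(T(\vt_\e) - \e)_{\e \in \Lambda}$ is negligible.
\end{definition}

By Lemma \ref{size}, the function $T_0$ of \eqref{T0} is a scale.

\begin{lemma}\label{subst}
For any scale $T$, the formula $(J_T u)(\varphi,x) \coleq u_{T(\varphi,x)}(x)$, applied to tame representatives, defines a homomorphism of $C^\infty(\Omega)$-algebras $J_T \colon \cG^t(\Omega) \to \cG^d(\Omega)$. If $T$ is adapted to $\vt$ on $\Lambda$, then $\pi^\Lambda_\vt J_T u = u|_\Lambda$.
\end{lemma}
\begin{proof}
Along a test object and for $x \in K$, each derivative of $u$ in $(\e,x)$, taken at $(T,x)$, is $O(T^{-N}) = O(\e^{-CN})$ for some $N$. So $J_T u$ is moderate by the chain rule. If $u$ is negligible, then $(J_T u)(\vp_\e) = O(\e^{m/C})$ on $K$ for all $m$, and $J_T u$ is negligible by Lemma \ref{basic} (iii). The algebraic properties are evident. The last statement follows from the mean value theorem.
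\end{proof}

\begin{definition}
A test object $\vt$ is \emph{separated} on $\Lambda$ if for each $K$ there are $N \in \bN$ and $\e_0>0$ such that
\begin{equation}\label{sep}
\norm{\vt_\e(x) - \vt_\eta(x)} \ge \eta^N \abso{\e - \eta} \qquad (x \in K,\ \e,\eta \in \Lambda \cap (0,\e_0]).
\end{equation}
\end{definition}

For $\Lambda = \Sigma$ we have $\abso{\e-\eta} \ge \eta^2/2$ whenever $\e \ne \eta$. In view of \eqref{compare}, separation on $\Sigma$ therefore means that for each $K$ there are $N$ and $k_0$ with
\begin{equation}\label{sepseq}
\norm{\vt_{1/k}(x) - \vt_{1/l}(x)} \ge k^{-N} \qquad (x \in K,\ k > l \ge k_0).
\end{equation}

\begin{proposition}\label{scale}
Let $\vt \in S$, and assume that $\vt$ is tame if $\Lambda = I$. The following are equivalent:
\begin{enumerate}[($i$)]
\item $\vt$ is separated on $\Lambda$;
\item there is a scale adapted to $\vt$ on $\Lambda$;
\item the class of the net $(\e)_{\e \in \Lambda}$ lies in $\pi^\Lambda_\vt(\cG^d(\Omega))$.
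\end{enumerate}
\end{proposition}
\begin{proof}
(i) $\Rightarrow$ (ii): The required properties are preserved under gluing with a locally finite partition of unity in $x$. So it suffices to construct $T$ on $\cD(\Omega) \times U$, where $U$ is open with compact closure $K \subseteq \Omega$. Take $N$ and $\e_0 \le 1/8$ as in \eqref{sep}.

We will choose $M \in \bN$ and set $\e_k \coleq k^{-1/M}$, considering only those $k$ with $\e_k \le \e_0$. We will also choose radii $r_k \le 1$, equal to a constant times a power of $\e_k$, and smooth functions $s_k$ on
\[ V_k \coleq \{ (\varphi,x) \in \cD(\Omega) \times U : \norm{\varphi - \vt_{\e_k}(x)} < 2r_k \} \]
with the following properties.
\begin{enumerate}[(a)]
\item $\e_k/2 \le s_k \le 2\e_k$. For all $j,\alpha$, the norm of $\ud_1^j\pd_2^\alpha s_k$ as a multilinear form with respect to $\norm\cdot$ is bounded on $V_k$ by a fixed power of $1/\e_k$ for large $k$.
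\item If $\e \in \Lambda$, $\e \le \e_0$ and $(\vt_\e(x),x) \in V_k$, then $s_k(\vt_\e(x),x) = \e$.
\item For small $\e \in \Lambda$ there is $k$ with $\norm{\vt_\e(x) - \vt_{\e_k}(x)} \le r_k$ for all $x \in U$.
\end{enumerate}
For $\Lambda = \Sigma$ take $M \coleq 1$, $r_k \coleq \e_k^{N+2}/4$ and $s_k \coleq \e_k$. Then (b) follows from \eqref{sep}, and (a) and (c) are clear.

For $\Lambda = I$ we denote $\e$-derivatives by primes. Increasing $N$ and decreasing $\e_0$, we may assume that $\norm{\vt'_\eta(x)}$ and $\norm{\vt''_\eta(x)}$ are at most $\e^{-N}$ for $x \in K$, $\e \le \e_0$ and $\e/2 \le \eta \le 2\e$. Set
\[ M \coleq 4N, \qquad \delta_k \coleq \e_k^{2N}/2, \qquad r_k \coleq \e_k^{3N}/8. \]
By \eqref{sep}, $v_k(x) \coleq \vt'_{\e_k}(x)$ has norm at least $\e_k^N$. Define
\[ \ell_k(\varphi,x) \coleq \frac{\re\, (\varphi - \vt_{\e_k}(x) \,|\, v_k(x))}{\norm{v_k(x)}^2}, \qquad g_k(\eta,x) \coleq \ell_k(\vt_\eta(x),x). \]
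Then $g_k(\e_k,x) = 0$, and $\abso{\pd_\eta g_k - 1} \le \delta_k\e_k^{-2N} = 1/2$ for $\abso{\eta - \e_k} < \delta_k$. Hence $g_k(\cdot,x)$ maps this interval diffeomorphically onto an interval containing $(-\delta_k/2,\delta_k/2)$. On $V_k$ we have $\abso{\ell_k} < 2r_k\e_k^{-N} = \delta_k/2$. So a smooth function $s_k$ on $V_k$ is determined by
\[ g_k(s_k(\varphi,x),x) = \ell_k(\varphi,x), \qquad \abso{s_k - \e_k} < \delta_k. \]
Implicit differentiation gives (a), because $\vt$ is tame and $\pd_\eta g_k \ge 1/2$. In the situation of (b), \eqref{sep} gives $\abso{\e - \e_k} < \delta_k/2$, so $\e$ is the solution of the defining equation. For $\e_{k+1} \le \e \le \e_k$ we have $\e_k - \e \le \e_k^{M+1}$ and thus $\norm{\vt_\e(x) - \vt_{\e_k}(x)} \le \e_k^{3N+1} \le r_k$. This is (c).

In both cases we now set
\[ \beta_k(\varphi,x) \coleq \chi\bigl(r_k^{-2} \norm{\varphi - \vt_{\e_k}(x)}^2\bigr), \qquad B \coleq \sum_k \beta_k, \]
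\[ T \coleq \frac{\sum_k \beta_k s_k + \chi(2B)\, T_0}{B + \chi(2B)}. \]
The function $\beta_k$ is supported in $V_k$, and the sums are locally finite by Lemma \ref{size}. The denominator is at least $1/2$. So $T$ is smooth, and it is a convex combination of $T_0$ and the $s_k$.

Let $\vp \in S$, $x \in U$ and $\e$ small. If $(\vp_\e(x),x) \in V_k$, then $k$ is large by Lemma \ref{size}, and \eqref{compare} gives $\e^C \le \e_k \le \e^{1/C}$. This yields the two-sided bound required of a scale. It also shows that at most $\e^{-CM}$ indices contribute, and that each derivative of the corresponding $\beta_k$ and $s_k$ is bounded by a power of $1/\e$ independent of $k$. Hence $T$ is moderate. Finally, for small $\e \in \Lambda$ we have $B(\vt_\e(x),x) \ge 1$ by (c), so $T(\vt_\e(x),x) = \e$ by (b).

(ii) $\Rightarrow$ (iii) is clear.

(iii) $\Rightarrow$ (i): Let $R$ be moderate and point-local, with $e_\e \coleq R(\vt_\e) - \e$ negligible on $\Lambda$. Suppose that \eqref{sep} fails on $K$ for all $N$ and $\e_0$. Then there are $x_i \in K$ and $\e_i < \eta_i$ in $\Lambda$ with $\eta_i \downarrow 0$ such that
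\[ w_i \coleq \frac{\vt_{\e_i}(x_i) - \vt_{\eta_i}(x_i)}{\eta_i - \e_i} \quad\text{satisfies}\quad \norm{w_i} \le \eta_i^i. \]
By \eqref{compare}, $\e_i \ge \eta_i^C$ for large $i$. It follows that each derivative of $w_i$ is bounded by a power of $1/\eta_i$. For $\Lambda = \Sigma$ this uses $\eta_i - \e_i \ge \eta_i^2/2$; for $\Lambda = I$ it uses tameness and the mean value theorem. The $w_i$ are supported in balls around $x_i$ whose radii tend to $0$. The inequality $\norm{w}_{H^s}^2 \le \norm{w}\norm{w}_{H^{2s}}$ and the Sobolev embedding now show that each derivative of $w_i$ is $O(\eta_i^m)$ for all $m$.

Take $\zeta \in \cD(\Omega)$ with $\zeta = 1$ on $K$. Set $\vn_{\eta_i}(x)(y) \coleq \zeta(x) w_i(y - x + x_i)$ for large $i$, and $\vn_\e \coleq 0$ otherwise. This net is null. As $R$ is point-local,
\[ \frac{R(\vt_{\e_i})(x_i) - R(\vt_{\eta_i})(x_i)}{\eta_i - \e_i} = \int_0^1 \ud R\bigl(\vt_{\eta_i} + t(\eta_i - \e_i)\vn_{\eta_i}\bigr)(\vn_{\eta_i})(x_i)\,\ud t. \]
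The right hand side tends to $0$ by Lemma \ref{basic} (ii). The left hand side equals $-1 + (e_{\e_i} - e_{\eta_i})(x_i)/(\eta_i - \e_i)$, which tends to $-1$. Indeed, for $\Lambda = \Sigma$ the denominator is at least $\eta_i^2/2$. For $\Lambda = I$ the net $e$ is negligible and, by Proposition \ref{tame}, tame, so $\pd_\e e$ is negligible. This contradiction proves (i).
\end{proof}

\section{Simplified Colombeau algebras}

We begin with the setting of \cite[Section 9]{N}, in which only one net of kernels is used for testing. This net need not be localizing.

\begin{theorem}\label{single}
Let $\vt \colon \Lambda \to \SK$ be continuous, with $\langle u, \vt_\e \rangle \to u$ in $\cD'(\Omega)$ for each $u \in \cD'(\Omega)$. Let $\cG_\vt(\Omega)$ be the algebra of all $R \in \cE(\Omega)$ for which $(R(\vt_\e))_\e$ is moderate, modulo those for which it is negligible.

Then evaluation identifies $\cG_\vt(\Omega)$ with the algebra of those classes in $\cG^s_\Lambda(\Omega)$ which have a continuous representative $u$ such that $u_\e = u_\eta$ whenever $\vt_\e = \vt_\eta$. This algebra is $\cG^s_\Sigma(\Omega)$ (for $\Lambda = \Sigma$) or $\cG^{co}(\Omega)$ (for $\Lambda = I$) if and only if $\vt$ is injective on $\Lambda \cap (0,\e_0]$ for some $\e_0 > 0$.
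\end{theorem}
\begin{proof}
Evaluation is injective by definition, and each net $(R(\vt_\e))_\e$ has the stated properties. Conversely, let $u$ be as stated. We regard $\vt$ as a map into the nuclear Fr\'echet space $F \coleq C^\infty(\Omega \times \Omega)$. It is proper: if $\e_i \to 0$, then $\vt_{\e_i}(\cdot)(y) \to \delta_y$, so $(\vt_{\e_i})_i$ has no convergent subsequence in $F$. Hence $A \coleq \vt(\Lambda)$ is closed, and $u = f \circ \vt$ with $f \colon A \to C^\infty(\Omega)$ continuous. Moreover, the sets $A_j \coleq \vt(\Lambda \cap [\frac1{j+1},\frac1j])$ form a locally finite family.

Let $(p_j)_j$ be an increasing fundamental sequence of seminorms of $C^\infty(\Omega)$. Each $a \in A$ has an open neighborhood $W_a$ in $F$ such that $p_j(f(b) - f(a)) \le e^{-j}$ for all $j$ and $b \in W_a \cap A_j$. Nuclear Fr\'echet spaces are smoothly paracompact \cite[16.10]{KM}. Take a locally finite smooth partition of unity subordinate to $F \setminus A$ and the $W_a$, and let $\lambda_a$ be the member belonging to $W_a$. Then $R \coleq \sum_a \lambda_a f(a)$ restricts to an element of $\cE(\Omega)$ with $p_j(R(\vt_\e) - u_\e) \le e^{-j}$ for $\frac1{j+1} \le \e \le \frac1j$. So $(R(\vt_\e) - u_\e)_\e$ is negligible.

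If $\vt$ is eventually injective, properness gives $\e_1$ such that the values $\vt_\e$ with $\e \le \e_1$ are attained only once. Any continuous representative then satisfies the condition after multiplication by $\chi(2\e/\e_1)$. Otherwise there are disjoint pairs $\e_i \ne \eta_i$ tending to $0$ with $\vt_{\e_i} = \vt_{\eta_i}$. The class of a continuous $u \colon \Lambda \to [0,1]$ with $u_{\e_i} = 0$ and $u_{\eta_i} = 1$ is then not attained.
\end{proof}

For the sequence of kernels used in \cite{N} this is the isomorphism obtained there. We come to the main result, in which the preimages have to pass all tests.

\begin{theorem}\label{main}
Let $\vt$ be any test object.
\begin{enumerate}[($i$)]
\item $\pi^\Sigma_\vt \colon \cG^o(\Omega) \to \cG^s_\Sigma(\Omega)$ is surjective if and only if $\vt$ is separated on $\Sigma$. In this case it has a $C^\infty(\Omega)$-linear right inverse.
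\item $\pi^I_\vt(\cG^o(\Omega)) = \cG^t(\Omega)$ if and only if $\vt$ differs by a null net from a test object which is tame and separated on $I$. In this case also $\pi^I_\vt(\cG(\Omega)) = \cG^t(\Omega)$, and there is a right inverse $\cG^t(\Omega) \to \cG^o(\Omega)$ which is a homomorphism of $C^\infty(\Omega)$-algebras.
\item For every mollifier $\rho$ as in Example \ref{conv}, $\vk$ satisfies the conditions of (i) and (ii). We have
\[ \pi^\Lambda_\vk \circ \iota = \iota^s, \qquad \pi^\Lambda_\vk \circ \LE_{\pd_i} = \pd_i \circ \pi^\Lambda_\vk. \]
Both right inverses $J$ can be chosen such that $\LE_X \circ J = J \circ \Lie_X$ for all divergence-free $X$. In particular, $\cG^s_\Sigma(\Omega)$ is a quotient and $\cG^t(\Omega)$ a retract of the differential algebra $\cG^o(\Omega)$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem \ref{collapse} we may replace $\cG^o$ by $\cG^d$.

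(i): Separation is necessary by Proposition \ref{scale}. If it holds, let $T$ be a scale adapted to $\vt$ on $\Sigma$. For a moderate sequence $u$ set
\[ (Eu)_\e \coleq \sum_k \chi\bigl(16(1/\e - k)^2\bigr)\, u_{1/k}. \]
The summands have disjoint supports in $\e$. So $Eu$ is a tame net which extends $u$ and is negligible if $u$ is. By Lemma \ref{subst}, $J_T \circ E$ is a $C^\infty(\Omega)$-linear right inverse.

(ii): By Lemma \ref{basic} (ii), adding a null net to $\vt$ does not change $\pi^I_\vt$. If the range is $\cG^t(\Omega)$, we may thus assume by Proposition \ref{tame} that $\vt$ is tame. Since the net $(\e)_\e$ is tame, $\vt$ is then separated by Proposition \ref{scale}. Conversely, let $\vt$ be tame and separated. Proposition \ref{tame} shows that $\pi^I_\vt$ maps $\cG(\Omega)$ into $\cG^t(\Omega)$. Proposition \ref{scale} and Lemma \ref{subst} provide the right inverse $J_T$.

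(iii): Let $\tau \colon \bR \to (0,1)$ be smooth with $\tau(t) = (\norm\rho^2/t)^{1/n}$ for large $t$. By Lemma \ref{size}, $T(\varphi) \coleq \tau(\norm\varphi^2)$ is a scale. It is adapted to $\vk$ on $I$, because $\norm{\vk_\e(x)}^2 - \e^{-n}\norm\rho^2$ is negligible. As $\vk$ is tame, it is separated on $I$, hence on $\Sigma$, by Proposition \ref{scale}.

The identity for the embeddings was noted in Example \ref{conv}. The net $\Lsk_{\pd_i}\vk_\e = (\pd_{x_i} + \pd_{y_i})\vk_\e$ vanishes on each $K$ for small $\e$, so it is null. Lemma \ref{basic} (ii) then gives the identity for the derivatives. Finally, the differential of $\norm\cdot^2$ at $\varphi$ in the direction $\Div(\varphi X)$ is
\[ 2 \re \int \overline\varphi\, \Div(\varphi X) = \int \abso\varphi^2 \Div X. \]
It vanishes if $\Div X = 0$, and then \eqref{lieploc} gives $\LE_X J_T u = J_T \Lie_X u$. The map $E$ commutes with every $\Lie_X$.
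\end{proof}

Separation is not automatic, since a test object may be constant on each dyadic interval. On $\Sigma$, however, it can always be achieved by a small perturbation. As a result, the quotients of Theorem \ref{main} (i) together determine the full algebra.

\begin{theorem}\label{subdirect}
The maps $\pi^\Sigma_\vt$, with $\vt$ separated on $\Sigma$, separate the elements of $\cG(\Omega)$. Hence every algebra between $\cG^o(\Omega)$ and $\cG(\Omega)$ is a subdirect product of copies of $\cG^s_\Sigma(\Omega)$.
\end{theorem}
\begin{proof}
Choose orthonormal $g_0, \dotsc, g_n \in \cS(\bR^n)$ whose Fourier transforms vanish near $0$, so that $\vk^{g_a} \in S^0$. Given $\vp \in S$ and $t \in \bR^{n+1}$ with $\abso t \le 1$, set
\[ \vp^t_k \coleq \vp_{1/k} + \sum_{a=0}^n t_a \vk^{g_a}_{1/k}. \]
We claim that for each $M \in \bN$ there are $t(k)$ with $\abso{t(k)} \le k^{-M}$ such that $\vt_{1/k} \coleq \vp^{t(k)}_k$ satisfies \eqref{sepseq}. With $\vt_\e \coleq \vp_\e$ for $\e \notin \Sigma$, this is a test object separated on $\Sigma$.

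For each $j$ there are $L_j \ge 0$ and $k_j \ge 2$ with the following properties for $k \ge k_j$. The maps $\vp^t_k \colon K_j \to L^2$ have Lipschitz constant at most $k^{L_j}$, and $\norm{\vp^t_k(x) - \vp^s_k(x)} \ge \abso{t-s}$ for $x \in K_j$. Suppose that $t(l)$ has been chosen for $l<k$. For $j$ with $k_j \le k$ let $\delta \coleq k^{-N_j}$, with $N_j$ to be specified. Let $A_j$ be the set of those $t$ for which
\[ \norm{\vp^t_k(x) - \vt_{1/l}(x)} \le \delta \quad\text{for some } x \in K_j \text{ and } k_j \le l < k. \]
At the cost of replacing $\delta$ by $3\delta$ we may take $x$ from a $\delta k^{-L_j}$-dense subset of $K_j$ with $O((k^{L_j}/\delta)^n)$ points. For each such $x$ and each $l$, the parameters $t$ in question form a set of diameter at most $6\delta$. Hence $A_j$ has measure at most
\[ C_j\, k\, (k^{L_j}/\delta)^n \delta^{n+1} = C_j k^{1 + nL_j - N_j}, \]
with $C_j$ independent of $k$ and $N_j$. We fix $N_j$ in advance so large that, for all $k \ge 2$, this is less than $2^{-j}$ times the volume of the ball $\abso t \le k^{-M}$. Then $t(k)$ can be chosen in this ball outside all $A_j$, which proves the claim.

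Now let $[R]$ lie in the kernel of all the maps in question. For $\vp \in S$ and $\vt$ as above,
\[ p(R(\vp_{1/k}) - R(\vt_{1/k})) \le k^{-M} \sum_a \sup_{\abso t \le 1} p\bigl(\ud R(\vp^t_k)(\vk^{g_a}_{1/k})\bigr). \]
The sum does not depend on $M$, and choosing maximizing parameters shows that it is moderate. As $M$ is arbitrary, $(R(\vp_{1/k}))_k$ is negligible for every $\vp \in S$.

Suppose that $p(R(\vp_{\e_i})) \ge \e_i^m$ for some $\vp \in S$, $m$ and $\e_i \to 0$. We may assume that the integers $k_i \coleq \lfloor 1/\e_i \rfloor$ are distinct. Replacing $\vp_{1/k_i}$ by $\vp_{\e_i}$ gives a test object which contradicts what was just shown. So $R$ is negligible by Lemma \ref{basic} (iii).
\end{proof}

\section{Obstructions}\label{sec_obstr}

One would like to obtain all of $\cG^s_I(\Omega)$, together with a right inverse which preserves products, distributions and all Lie derivatives. None of these strengthenings of Theorem \ref{main} holds.

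\begin{proposition}\label{obstr}
\begin{enumerate}[($i$)]
\item There is no map from a subset of $\cE(\Omega)$ onto $\cG^s_I(\Omega)$.
\item For no $\vt \in S$ does $\pi^I_\vt(\cG(\Omega))$ contain $\cG^{co}(\Omega)$.
\item For no $\vt \in S$ does $\pi^\Sigma_\vt$ have a multiplicative right inverse.
\item No ring homomorphism $J \colon \cG^t(\Omega) \to \cG(\Omega)$ satisfies $J \circ \iota^s = \iota$.
\item No linear right inverse $J \colon \cG^t(\Omega) \to \cG(\Omega)$ of $\pi^I_\vk$ satisfies $\LE_Z \circ J = J \circ \Lie_Z$ for the Euler field $Z = \sum_i x_i \pd_i$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i): Cutting off in $x$ shows that every kernel is the limit of a sequence in $\cD(\Omega \times \Omega)$. The latter space has a countable sequentially dense subset. By sequential continuity, $R \in \cE(\Omega)$ is determined by its values on that subset. So $\cE(\Omega)$ has the cardinality $\mathfrak c$ of the continuum. On the other hand, the characteristic functions of the sets $\bigcup_j 2^{-j}A$ with $A \subseteq (1/2,1]$ define $2^{\mathfrak c}$ distinct constants in $\cG^s_I(\Omega)$.

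(ii): For fixed $j$ and large $k$, the set $\{\vt_\e : \frac1{k+1} < \e < \frac1k\}$ is totally bounded for $\abso{\cdot}_{K_j,j}$, by admissibility and the Arzel\`a--Ascoli theorem. So there are $j(k) \to \infty$ and, for large $k$, points $\e_k \ne \eta_k$ in this interval with $\abso{\vt_{\eta_k} - \vt_{\e_k}}_{K_{j(k)},j(k)} \le e^{-k}$. The net which equals $\vt_{\eta_k} - \vt_{\e_k}$ at $\e_k$ and vanishes elsewhere is null. By Lemma \ref{basic} (ii), $R(\vt_{\eta_k}) - R(\vt_{\e_k}) \to 0$ for all moderate $R$. Hence the class of a continuous $u \colon I \to [0,1]$ with $u_{\e_k} = 0$ and $u_{\eta_k} = 1$ is not in the range.

(iii): We use the connectedness argument for idempotents from \cite[Section 3]{BK}. A multiplicative right inverse would lift the sequence $0,1,0,1,\dotsc$ to an idempotent $[R]$. The piecewise affine interpolation $\vp$ of $\vt|_\Sigma$ is a test object. For fixed $x$, the function $f(\e) \coleq R(\vp_\e)(x)$ is continuous and $f^2 - f \to 0$ as $\e \to 0$. So $f$ converges to $0$ or to $1$. But $f(1/k)$ accumulates at both values.

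(iv): Let $a \in \Omega$, let $H$ be the characteristic function of $\{y \in \Omega : y_1 < a_1\}$, and let $c \coleq 1 + \int\abso\rho$. The tame net $c - \langle H, \vk_\e \rangle$ has modulus at least $1$, so $\iota^s(c-H)$ is invertible in $\cG^t(\Omega)$. Since $J(1) = \iota(1) = 1$, the element $\iota(c-H)$ would be invertible in $\cG(\Omega)$.

Take $\gamma \in \cS(\bR)$ with $\gamma(0) \ne 0$ whose Fourier transform vanishes near $0$, and set $g(z) \coleq \lambda\, \gamma'(z_1) \exp(-z_2^2 - \dotsb - z_n^2)$. All moments of $g$ vanish, and $\lambda$ can be chosen such that $\int_{z_1>0}(\rho+g) = c$. Then $\langle c - H, \vk^{\rho+g}_\e(a) \rangle$ is negligible, which contradicts invertibility.

(v): The function $\e^{-n}\rho((x-y)/\e)$ is homogeneous of degree $-n$ in $(\e,x,y)$. Therefore $\Lsk_Z\vk_\e + \e\pd_\e\vk_\e$ is null. By Lemma \ref{basic} (ii),
\[ \pi^I_\vk [\LE_Z R] = [((\Lie_Z + \e\pd_\e) R(\vk_\e))_\e] \]
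for moderate $R$. Let $[R] = J[(\e)_\e]$. The net $R(\vk_\e) - \e$ is tame and negligible, so the right hand side is $[(\e)_\e] \ne 0$. However, $\Lie_Z[(\e)_\e] = 0$.
\end{proof}

\section{Conclusion}

The simplified algebra of sequences is a quotient of the smallest full algebra in the hierarchy, and the regularizations which realize it are exactly the separated ones. For nets and the usual mollifiers there is a chain
\[ \cG^t(\Omega) \subsetneq \cG^{co}(\Omega) \subsetneq \cG^s_I(\Omega). \]
Its first member is obtained from $\cE(\Omega)$ with all tests and its second with a single test. The third cannot be obtained at all, so an enlargement of the basic space, such as that of \cite{GN}, is unavoidable. For test objects which fail the conditions of Theorem \ref{main} we have not determined the exact range of the evaluation map.

\end{document}
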